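\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\title{Spectral Curves of Periodic Fisher Graphs\\ and the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Z.~Li: the spectral curve of the Fisher graph of a periodic ferromagnetic Ising model on $\Z^2$ is a Harnack curve, and it meets the unit torus in at most one point, which is real and of multiplicity two. The proof does not use the Harnack theorem for bipartite dimers. It rests on the observation that the transfer matrix cuts the corners of a spherical polygon, and so cannot increase its length.
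\end{abstract}

\section{Introduction}

This paper concerns the zeros of the characteristic polynomial of the dimer model on a periodic Fisher graph, on a cylinder or on a torus. Li \cite{li} located the zeros of modulus one, a key step in finding the critical temperature of periodic Ising models \cite{li2}. We give short, direct proofs of both theorems of \cite{li}.

The \textbf{Fisher graph} is the honeycomb lattice with a triangle inserted at every vertex. We draw it over $\Z^2$, as in Figure~\ref{fig}. Each site $(x,y)$ carries six vertices $A,A',E,N,W,S$, forming two oriented triangles
\[
A\to W\to N\to A,\qquad A'\to E\to S\to A'.
\]
The remaining edges, called $a$-edges, $b$-edges and $c$-edges respectively, are
\[
A\to A',\qquad W(x+1,y)\to E(x,y),\qquad S(x,y+1)\to N(x,y).
\]
Every face has three clockwise edges, so this orientation is \textbf{clockwise-odd}.

\begin{figure}[htbp]
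\centering
\begin{tikzpicture}[>=stealth,scale=0.9]
\node (W) at (-1.7,0) {$W$}; \node (E) at (1.7,0) {$E$};
\node (N) at (0,1.7) {$N$};  \node (S) at (0,-1.7) {$S$};
\node (A) at (-0.42,0.42) {$A$}; \node (B) at (0.42,-0.42) {$A'$};
\draw[->] (A)--(W); \draw[->] (W)--(N); \draw[->] (N)--(A);
\draw[->] (B)--(E); \draw[->] (E)--(S); \draw[->] (S)--(B);
\draw[->] (A)--(B);
\draw[->] (W)--node[above]{$b$}(-2.8,0);
\draw[->] (2.8,0)--node[above]{$b$}(E);
\draw[->] (S)--node[right]{$c$}(0,-2.6);
\draw[->] (0,2.6)--node[right]{$c$}(N);
\begin{scope}[xshift=6cm]
\fill[gray!45] (0,0) rectangle (1.6,1.6);
\draw (0,-1.6) rectangle (1.6,1.6);
\draw[line width=2pt] (0,0)--(1.6,0);
\node[left] at (0,0) {$u$}; \node[right] at (1.6,0) {$v$};
\node[left] at (0,1.6) {$u'$}; \node[right] at (1.6,1.6) {$v'$};
\end{scope}
\end{tikzpicture}
\caption{Left: one site of the Fisher graph. Right: a black square and a white square of Section~4, with their common long side in bold.}
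\label{fig}
\end{figure}

Give the edges positive weights, invariant under translation by $(m,0)$ and $(0,n)$. The \textbf{Kasteleyn matrix} $K$ has $K_{uv}=-K_{vu}$ equal to the weight of $uv$ whenever $u\to v$, and zeros elsewhere. Let $K(z,w)$ be its restriction to the functions that these two translations multiply by $z$ and $w$. The \textbf{characteristic polynomial} is $P(z,w)=\det K(z,w)$, and its zero locus in $(\C^*)^2$ is the \textbf{spectral curve}. The \textbf{cylindrical graph} is the part of the Fisher graph lying over the strip $\Z\times\{0,\dots,n-1\}$. For it we define $K(z)$ and $P(z)$ in the same way, using the first translation only.

Write $\T=\{z:|z|=1\}$ and $\T_{r,\rho}=\{(z,w):|z|=r,\ |w|=\rho\}$. As in \cite[Section~4.4]{li}, the spectral curve is called a \textbf{Harnack curve} if every torus $\T_{r,\rho}$ contains at most two zeros of $P$, counted with multiplicity. The multiplicity of a zero is the order to which $P$ vanishes there.

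\begin{theorem}\label{cyl}
For a cylindrical Fisher graph with positive periodic weights, $P(z)$ has either no zero on $\T$, or a single one, which is real and of multiplicity $2$.
\end{theorem}

The main theorem, whose proof is independent of Theorem~\ref{cyl}, is the following.

\begin{theorem}\label{main}
Suppose that the triangle edges and the $a$-edges of a bi-periodic Fisher graph have weight $1$, and that the $b$-edges and $c$-edges have weights in $(0,1)$. Then
\begin{enumerate}
\item the spectral curve is a Harnack curve;
\item its intersection with $\T^2$ is either empty or a single real point of multiplicity $2$.
\end{enumerate}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{li}, where the multiplicity on the cylinder is found for generic weights only. Li proves $P\ge0$ on $\T^2$ by estimating sums over loop configurations, and obtains the Harnack property by passing to a bipartite graph, following Dub\'edat \cite{d}. Cimasoni and Duminil-Copin \cite{cd} treat all doubly periodic planar graphs by means of Kac--Ward matrices, and they too pass to a bipartite graph. Both arguments then invoke the theorem that bipartite spectral curves are Harnack. Kenyon, Okounkov and Sheffield \cite[Section~5.2]{kos} prove that theorem by reducing to generic weights and roots of unity, enlarging the period, and applying the Perron--Frobenius theorem to exterior powers of a transfer matrix. Kenyon and Okounkov \cite[Theorem~1]{ko} prove it by deforming the uniform weights, using Riemann--Roch and the known degenerations of Harnack curves.

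Our proof of Theorem~\ref{main} stays with the given weights and periods, and uses only linear algebra and the triangle inequality. Two zeros on one torus give two null vectors of $K$, which we combine into a function with values in $\C^2=\R^4$. Each row of this function projects to a polygon on the sphere, and the next row is obtained by cutting corners. The length cannot go down, because the function is periodic up to similarities. So the polygon has no corners and the function takes its values in a real plane. This forces the two zeros to be equal or conjugate.

The closest earlier argument is that of \cite{kos}, which exploits the same positivity of the transfer matrix. The matrix we use is Kaufman's \cite{kau}, and its local form \eqref{prop} is the propagation equation of the Ising model; see \cite{mer,cck}. The monotonicity of length is an averaged form of Schoenberg's variation diminishing property \cite{sch}, and is the mechanism behind Milnor's lemma on the total curvature of inscribed polygons \cite{mil}. Non-degeneracy statements akin to Lemma~\ref{indep} occur in the construction of embeddings from null vectors \cite{ks,klrr}. The final step, from the constant sign of $P$ on $\T^2$ to part 2, is Li's. What we believe to be new is the use of spherical length to count the zeros on a torus.

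Section~2 collects standard facts. Section~3 proves Theorem~\ref{cyl}, and Section~4 proves Theorem~\ref{main}.

\section{Background}

The polynomial $P$ has real coefficients. The matrix $K(z,w)$ has even size and its transpose is $-K(z^{-1},w^{-1})$, so
\begin{equation}\label{sym}
P(z,w)=P(z^{-1},w^{-1}),\qquad\text{and likewise}\qquad P(z)=P(z^{-1}).
\end{equation}
Any other clockwise-odd orientation with the same periods is obtained from ours by reversing all edges at certain vertices, and possibly all edges across one or both seams of the torus. This replaces $(z,w)$ by $(\pm z,\pm w)$, so the theorems do not depend on the choice.

Harnack curves also have a topological definition. Mikhalkin and Rullg{\aa}rd \cite[Theorem~1]{mr} show that a real curve whose Newton polygon has positive area is a (possibly singular) Harnack curve in that sense if and only if it meets every $\T_{r,\rho}$ in at most two points. A nonempty curve with the latter property automatically has a Newton polygon of positive area, since otherwise it would meet some torus in a circle. We quote this only to match the terminology.

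Two classical theorems are needed, in Section~3 only. A \textbf{dimer cover} is a set of edges covering each vertex once, its weight is the product of its edge weights, and the \textbf{partition function} $Z$ is the total weight of all dimer covers. Kasteleyn's theorem \cite{ka} says that $\det K=Z^2$ for a finite connected plane graph whose bounded faces are clockwise-odd. Perron's theorem says that a matrix with strictly positive entries has a simple positive eigenvalue exceeding all the others in modulus.

\section{Graph on a Cylinder}

\begin{proof}[Proof of Theorem~\ref{cyl}]
For even $l$, let $Z_l$ be the partition function of the strip modulo translation by $(lm,0)$. We compute it in two ways.

A dimer cover is determined by its non-triangle edges, and the only constraint on these is that an odd number of them meet each triangle. The $2n$ triangles of one column are joined into a path by $a$-edges and $c$-edges. Hence given sets of occupied $b$-edges on the left and on the right of a column can be completed inside it exactly when their sizes have the same parity. The transfer matrix across one period therefore consists of two blocks $B_0,B_1$ with strictly positive entries. By Perron's theorem,
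\[
Z_l=\operatorname{tr}B_0^l+\operatorname{tr}B_1^l\sim\kappa\Lambda^l\qquad\text{for some }\Lambda>0,\ \kappa\in\{1,2\}.
\]

Now draw the quotient graph in an annulus. As $l$ is even, the central face has an even number of clockwise edges. Reversing the $b$-edges across one seam reverses one edge of this face, and zero or two edges of every other bounded face. So Kasteleyn's theorem applies, and diagonalizing the translation gives $Z_l^2=\prod_{u^l=-1}P(u)$. In particular $P\not\equiv0$. Writing $P(z)=Cz^{-d}\prod_i(z-z_i)$ with $z_i\neq0$, we get
\[
Z_l^2=|C|^l\prod_i|1+z_i^l|.
\]
Let $z_1,\dots,z_k$ be the roots on $\T$, and put $M=|C|\prod_i\max(1,|z_i|)$. Comparing the two formulas,
\[
h(l):=\prod_{i\le k}|1+z_i^l|\sim\kappa^2(\Lambda^2/M)^l\qquad(l\to\infty,\ l\text{ even}).
\]
By the pigeonhole principle there are even $l_\nu\to\infty$ with $z_i^{l_\nu}\to1$ for all $i\le k$. Then $h(l_\nu)\to2^k$, which forces $\Lambda^2=M$ and $2^k=\kappa^2$. Thus $k\in\{0,2\}$. Also $h(2)=\lim h(l_\nu+2)=2^k$, so $z_i=\pm1$ for $i\le k$. By \eqref{sym}, a zero at $\pm1$ has even order. The theorem follows.
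\end{proof}

\section{Graph on a Torus}

From now on the weights are as in Theorem~\ref{main}.

\subsection{Transfer Matrix}

Color the unit square of $\Z^2$ with lower left corner $(j,t)$ black if $j+t$ is odd, and white otherwise. To the black squares at $(2x+1,2y)$ and $(2x,2y+1)$ attach the numbers
\[
\lambda=\frac{1+b}{1-b}\qquad\text{and}\qquad\lambda=\frac1c
\]
respectively, where $b$ and $c$ are the weights of the edges at $E(x,y)$ and $N(x,y)$. In both cases $\lambda>1$.

A function on $\Z^2$ with values in a real vector space is a \textbf{solution} if, on each black square, its bottom values $u,v$ and top values $u',v'$ (see Figure~\ref{fig}) satisfy $u'+v'=\lambda(u+v)$ and $u'-v'=\lambda^{-1}(u-v)$. Equivalently,
\begin{equation}\label{prop}
u'=pu+qv,\qquad v'=qu+pv,\qquad\text{where }\ p=\tfrac12(\lambda+\lambda^{-1})>q=\tfrac12(\lambda-\lambda^{-1})>0.
\end{equation}
This has two immediate consequences.
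\begin{itemize}
\item[(S1)] The two values on any side of a black square span the same subspace as all four.
\item[(S2)] Arbitrary values on one row extend to a unique solution.
\end{itemize}
The complex solutions with $f(j+2m,t)=zf(j,t)$ thus form a space of dimension $2m$. Let $T(z)$ be the invertible matrix taking row $0$ of such a solution to row $2n$. Its entries are Laurent polynomials in $z$. An eigenvector with eigenvalue $w$ extends to a nonzero solution with
\[
f(j+2m,t)=zf(j,t),\qquad f(j,t+2n)=wf(j,t),
\]
which we call a \textbf{Bloch solution} with multipliers $(z,w)$.

\begin{lemma}\label{transfer}
$P(z,w)$ equals $\det(w-T(z))$ times a nonzero constant and a monomial.
\end{lemma}

\begin{proof}
Consider the system $K\psi=0$, and denote the value of $\psi$ at a vertex by the name of that vertex. The equations at $A$ and $A'$ say $A'=N-W$ and $A=E-S$. After these are substituted, the equations at $E,W,N,S$ read
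\begin{align*}
b\,W(x+1,y)&=S-N+W, & b\,E(x-1,y)&=E-N-S,\\
c\,S(x,y+1)&=E-W-S, & c\,N(x,y-1)&=E+W-N.
\end{align*}
Here the right sides are taken at $(x,y)$, and $b,c$ are the weights of the edges concerned. At each site change variables to
\begin{align*}
f(2x,2y+1)&=E-N-W-S, & f(2x+1,2y+1)&=E+N-W-S,\\
f(2x,2y)&=-E+N-W+S, & f(2x+1,2y)&=E-N+W+S.
\end{align*}
This is invertible: the right column sums to $2E$, the left column to $-2W$, the bottom row to $2S$, and the top row has difference $2N$. On the black square of a $b$-edge, the equations at the two ends of that edge become
\[
u'-u=b(v+v'),\qquad v'-v=b(u+u').
\]
On the black square of a $c$-edge they become
\[
c(u'+v')=u+v,\qquad v'-u'=c(v-u).
\]
In both cases, solving for $u',v'$ gives \eqref{prop}.

Applied to $K(z,w)$, these steps are row and column operations whose determinants are nonzero constants times monomials. They lead to the system $f_{t+1}-M_tf_t=0$, $0\le t<2n$, in which $f_t\in\C^{2m}$ is row $t$, $f_{2n}=wf_0$, and $M_{2n-1}\cdots M_0=T(z)$. Its determinant is $\pm\det(w-T(z))$.
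\end{proof}

\subsection{Spherical Length}

Let $F$ be a solution with values in a Euclidean space $V$. Regard the unit sphere of $V$ as the equator of the unit sphere of $V\oplus\R$, with north pole $e$. Project $V$ to this larger sphere by
\[
\hat v=v/|v|\quad(v\ne0),\qquad \hat0=e.
\]
For a side $s$ of a square, let $\theta(s)\in[0,\pi]$ be the spherical distance between the projections of the two values of $F$ on $s$. Note that $\theta$ is unchanged when a linear similarity of $V$ is applied to $F$.

The \textbf{long side} of a black square is its bottom, and that of a white square is its top. The \textbf{defect} $\delta(Q)$ of a square $Q$ is the sum of $\theta$ over the other three sides, minus $\theta$ of the long side.

Suppose that $\theta$ is invariant under translation by $(2m,0)$, and let $L(t)$ be its sum over $2m$ consecutive horizontal sides in row $t$. Each vertical side borders one square of each color, so
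\begin{equation}\label{sum}
L(t)-L(t+1)=\sum_{Q\text{ white}}\delta(Q)-\sum_{Q\text{ black}}\delta(Q),
\end{equation}
where $Q$ runs over one period of the squares between rows $t$ and $t+1$. This identity holds for any horizontally periodic function on the sides in place of $\theta$.

\begin{lemma}\label{length}
The function $L$ is non-increasing. If it is constant, then all defects vanish, and the four projected values of each square lie on a shortest arc joining the two on its long side.
\end{lemma}

\begin{proof}
By \eqref{prop}, the points $u,\ u'/(p+q),\ v'/(p+q),\ v$ lie in this order on the segment $[u,v]$. Their projections therefore lie in this order on a shortest arc from $\hat u$ to $\hat v$. This remains true if the segment contains $0$, since the projections then run in order through some of the points $\xi,e,-\xi$ of a half great circle. So black squares have $\delta=0$. White squares have $\delta\ge0$ by the triangle inequality. Both claims now follow from \eqref{sum}, because a path of length equal to the distance between its ends is a shortest arc.
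\end{proof}

\subsection{Non-real Multipliers}

We first apply Lemma~\ref{length} with $V=\C=\R^2$.

\begin{lemma}\label{indep}
Let $f$ be a Bloch solution with multipliers $(z,w)$, where $z\notin\R$. Then the two values of $f$ on every side are linearly independent over $\R$.
\end{lemma}

\begin{proof}
Here $\theta$ is doubly periodic, so $L$ is constant and Lemma~\ref{length} applies in full. Call a side \textbf{flat} if its two values are dependent.

We claim that \emph{a white square with a flat top has only flat sides}. Let $\theta_0$ equal $\theta$ on flat sides and $0$ on the others, and let $\delta_0$ be the defect computed from $\theta_0$.
\begin{itemize}
\item A black square has all or none of its sides flat, by (S1). So $\delta_0=0$.
\item A white square whose top is not flat projects into an arc of the equator shorter than $\pi$. So its flat sides have $\theta=0$, and $\delta_0=0$.
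\item A white square whose top is flat has $\delta_0\le\delta=0$, with equality only if all its sides are flat.
\end{itemize}
By \eqref{sum} for $\theta_0$, the defects $\delta_0$ sum to zero over a fundamental domain. Hence they all vanish, which proves the claim.

Now suppose that some side is flat. Then the values on some black square lie in a real line $\ell$ through $0$. So do the values on the white square $Q$ below it. Indeed, if the top of $Q$ has $\theta<\pi$, then the shortest arc is unique and lies in the plane spanned by $\ell$ and $e$. If it has $\theta=\pi$, then the top values are nonzero, and the vertical sides of $Q$ are flat by the claim.

By (S1), the values on the black squares to the left and right of $Q$ also lie in $\ell$. Continuing downwards, we reach a row with $4m$ consecutive values in $\ell$. Since $\ell\cap z\ell=\{0\}$, this row vanishes over a full period. Then $f=0$ by (S2), a contradiction.
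\end{proof}

We now take $V=\C^2=\R^4$.

\begin{proposition}\label{one}
Let $r,\rho>0$. Among all the matrices $T(z)$ with $|z|=r$ and $\operatorname{Im}z>0$, there is in total at most one eigenvalue of modulus $\rho$, counted with algebraic multiplicity.
\end{proposition}

\begin{proof}
Suppose there are two. Then there are a Bloch solution $f$ with multipliers $(z,w)\in\T_{r,\rho}$, $\operatorname{Im}z>0$, and a solution $g\notin\C f$, such that one of the following holds.
\begin{itemize}
\item[(i)] $g$ is a Bloch solution with multipliers $(z',w')\in\T_{r,\rho}$, $\operatorname{Im}z'>0$.
\item[(ii)] $g$ comes from a Jordan block: $g(j+2m,t)=zg(j,t)$ and $g(j,t+2n)=w(g+f)(j,t)$. In this case put $z'=z$.
\end{itemize}
Let $F=(f,g)$. Since $|z|=|z'|$, translation by $(2m,0)$ acts on $F$ by a similarity of $\C^2$, so $L$ is defined. It is constant, for the following reason. In case (i) the vertical translation also acts by a similarity, so $L$ is periodic. In case (ii), row $2nk$ of $F$ is
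\[
kw^k\,\bigl(f_0/k,\ f_0+g_0/k\bigr)\qquad(k\in\Z,\ k\neq0),
\]
where $f_0,g_0$ are the rows at $t=0$. The factor $kw^k$ does not affect $\theta$, and $f_0$ has no zero entries by Lemma~\ref{indep}. So $L(2nk)$ has the same limit as $k\to+\infty$ and as $k\to-\infty$, namely the length of the row $(0,f_0)$. In either case the monotone function $L$ must be constant.

By Lemma~\ref{indep}, the two values of $F$ on each side span a real plane. By Lemma~\ref{length}, the four sides of a square give the same plane. Adjacent squares share a side, so all values of $F$ lie in a single real plane. The first coordinate maps this plane isomorphically onto $\C$, and therefore
\[
g=\alpha f+\beta\bar f\qquad\text{for some }\alpha,\beta\in\C.
\]
But $f,g,\bar f$ are eigenvectors of the horizontal translation with eigenvalues $z,z',\bar z$, and $\bar z$ differs from $z$ and $z'$. Hence $\beta=0$, contradicting $g\notin\C f$.
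\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\textbf{Part 1.} We count each zero $(z,w)$ of $P$ with its multiplicity as a root of $P(z,\cdot)$. This is at least the order of vanishing of $P$, and by Lemma~\ref{transfer} it is the algebraic multiplicity of $w$ as an eigenvalue of $T(z)$.

Fix $r>0$. For $\phi\in[0,\pi]$, let $\rho_1(\phi)\ge\dots\ge\rho_{2m}(\phi)$ be the moduli of the eigenvalues of $T(re^{i\phi})$. They are continuous in $\phi$. By Proposition~\ref{one}, the functions $\rho_k$ are injective on $(0,\pi)$ and have disjoint ranges there. So each $\rho_k$ is strictly monotone on $[0,\pi]$, and the sets $I_k=\rho_k((0,\pi))$ are disjoint nonempty open intervals.

The zeros on $\T_{r,\rho}$ with $\operatorname{Im}z\ge0$ correspond to the pairs $(k,\phi)$ with $\rho_k(\phi)=\rho$, and the zeros with $\operatorname{Im}z<0$ are obtained by conjugation. If $\rho$ lies in some $I_k$, then it lies in the closure of no other interval. There is then exactly one pair, which gives two conjugate simple zeros. Otherwise $\rho$ is an endpoint of at most two intervals, and each contributes one pair, with $\phi\in\{0,\pi\}$. In both cases the count is at most two.

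\medskip
\noindent\textbf{Part 2.} By \eqref{sym}, $P$ is real on $\T^2$. It has at most two zeros there, and their complement in $\T^2$ is connected, so $P$ does not change sign. Any zero on $\T^2$ is therefore an extremum. Both partial derivatives of $P$ vanish at it, so its multiplicity is at least $2$. By part 1, the multiplicity is exactly $2$ and there is no other zero on $\T^2$. In particular this zero equals its complex conjugate, so it is real. \qed

\end{document}
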